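\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}
\title{Colouring planar graphs with a precoloured connected subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper $k$-colouring of a planar graph $P$ is \emph{safe} if it extends to a proper $k$-colouring of every planar graph having $P$ as an induced subgraph. Diwan conjectured a characterization of the safe $k$-colourings of a cycle for all $k\ge4$, and established it for $k=4$ and $k=5$. We prove the conjecture for every $k$, and with the cycle replaced by any connected planar graph. In particular, for $k\ge5$, a $k$-colouring of a cycle is safe if at most $k-2$ colours appear and the length is at most $3k-10$, and this length is best possible. The characterization follows from a stronger theorem on individual graphs: whenever a colouring of a connected induced subgraph of a planar graph fails to extend, the uncoloured part has a minor witnessing the failure that is a vertex, an edge, a triangle, or two triangles with a common vertex. For $k\ge5$ the proof does not use the four colour theorem.
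\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and all colourings are proper. Planar graphs are $4$-colourable~\cite{AH,AHK,RSST}, but once the colours of some vertices are prescribed, no number of colours guarantees that the rest can be coloured. Most positive results therefore limit the number or the position of the constrained vertices. Albertson~\cite{A} proved that a $5$-colouring of vertices at pairwise distance at least four always extends. Thomassen~\cite{T} proved that a plane graph can be coloured from lists of size five on the internal vertices and size three on the external ones, even when the ends of one external edge are precoloured. Postle and Thomas~\cite{PT} showed that the precoloured edge may be replaced by any two external vertices with lists of size two. For $3$-colourings of triangle-free planar graphs, the graphs to which a colouring of an $8$-cycle or a $9$-cycle does not extend are described in~\cite{DL,CEHL}.

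Diwan~\cite{D} asked instead which patterns of colours can always be extended. He called a $k$-colouring of a planar graph $P$ \emph{safe} if it extends to a $k$-colouring of every planar graph that has $P$ as an induced subgraph. For a cycle, he identified three patterns that are defeated by placing a vertex, an edge or a triangle inside the cycle. He called these \emph{bad}, and conjectured that for $k\ge4$ every other $k$-colouring is safe. For $k=4$ he deduced this from the four colour theorem. His main theorem states, for $k\ge5$, that a colouring is safe if there is a set of $k-4$ colours and a partition of the cycle into at most three paths, each using at most one colour outside the set. This settles the conjecture for $k=5$. For $k\ge6$ it leaves cases open, such as the $6$-colouring $1,2,3,4,1,2,3,4$ of an $8$-cycle. We know of no later progress on the conjecture.

We prove the conjecture for all $k\ge4$ and go beyond it in two ways. First, the precoloured graph may be any connected planar graph. Second, we obtain a condition for extending a colouring, safe or not, to one particular planar graph. Give each uncoloured vertex the list of colours that are absent from its precoloured neighbours, and intersect the lists whenever an edge is contracted. We show that if the colouring does not extend, then the uncoloured part has a minor that cannot be coloured from its lists and is $K_1$, $K_2$, $K_3$, or two triangles with a common vertex. Thus the minimal obstructions have at most five vertices, however large $k$ is. This statement is in the spirit of Holroyd's rooted form of Hadwiger's conjecture~\cite{H}, whose $4$-chromatic case was proved by Martinsson and Steiner~\cite{MS}.

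The proof does not rely on Diwan's theorem. Its basic reduction is the contraction of a vertex with two non-adjacent neighbours, which comes from the classical proof of the five colour theorem and from Dirac's work on contraction-critical graphs~\cite{Di}. The four colour theorem is needed only when $k=4$, where the result implies it.

\section{Main Result}

Fix a set $K$ of $k\ge4$ colours. Let $W$ be a closed walk in a graph coloured from $K$. To \emph{cut} $W$ into $t$ pieces means to write it, up to a cyclic shift, as a concatenation of $t$ walks. Consecutive pieces thus share an end. We say $W$ is \emph{bad} if, for some $t\in\{1,2,3\}$, it can be cut into $t$ pieces so that at least $k-t+1$ colours appear on all $t$ pieces. When $W$ goes once round a cycle, the three values of $t$ give the three conditions that define a bad colouring in~\cite{D}.

\begin{theorem}\label{main}
Let $k\ge4$ and let $f$ be a $k$-colouring of a connected planar graph $P$. Then $f$ is safe if and only if no plane embedding of $P$ has a face whose boundary walk is bad. In particular, a $k$-colouring of a cycle is safe exactly when it is not bad.
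\end{theorem}

We begin by restating badness in terms of small graphs containing $P$. The construction in the first half of the proof is Diwan's.

\begin{lemma}\label{bad}
For a $k$-colouring $f$ of a connected planar graph $P$, the following are equivalent, and each implies that $f$ is not safe.
\begin{enumerate}
\item Some plane embedding of $P$ has a face whose boundary walk is bad.
\item For some $t\in\{1,2,3\}$ and some set $S$ of $k-t+1$ colours, there is a planar graph obtained from $P$ by adding $t$ pairwise adjacent vertices, each of which has neighbours in $P$ of all colours in $S$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Since $P$ is connected, each face of an embedding of $P$ in the sphere is an open disc. We regard it as the interior of a polygon whose corners are the successive terms of the boundary walk $W$. If $W$ is bad, place one new vertex in the face for each piece, join it to the vertices of that piece, and join the new vertices to each other. This gives condition 2. Under condition 2, only $t-1$ colours are available for a clique of size $t$, so $f$ is not safe.

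Now suppose condition 2 holds with new vertices $y_1,\ldots,y_t$, and embed the graph. The new vertices lie in a single face of $P$, with boundary walk $W$. If $t=1$ then $W$ is bad. Suppose $t\ge2$. As $|S|\ge2$, the edges from $y_i$ to $P$ divide the polygon into at least two sectors, and the other new vertices all lie in one of them. Let $W_i$ be the subwalk formed by the sides of the polygon outside this sector. It has at least one side and contains every corner joined to $y_i$, so all colours in $S$ appear on it. For $j\ne i$, no edge at $y_j$ enters the other sectors of $y_i$. Hence all sides of $W_i$ belong to the sector of $y_j$ that contains $y_i$, and $W_i$ and $W_j$ have no side in common. Lengthening $W_1,\ldots,W_t$ until they partition the sides shows that $W$ is bad.
\hfill$\Box$

\medskip
For the sufficiency in Theorem~\ref{main} we work with lists. A \emph{pair} $(H,L)$ is a graph $H$ with a list $L(v)\subseteq K$ for each vertex $v$. An \emph{$L$-colouring} gives each vertex a colour from its list, and the pair is \emph{colourable} if it has one. A vertex $v$ is \emph{restricted} if $L(v)\ne K$. The pair is \emph{flat} if adding to $H$ a vertex adjacent to all restricted vertices gives a planar graph. In that case $H$ has a plane embedding with all restricted vertices on the external face.

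For a non-empty set $B$ of vertices, or a subgraph with vertex set $B$, let
\[
L(B)=\bigcap_{v\in B}L(v).
\]
A \emph{connected set} is a non-empty set of vertices inducing a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. To \emph{contract} a connected set $B$ is to identify its vertices to a single vertex with list $L(B)$, discarding loops and parallel edges. An \emph{obstruction} in $(H,L)$ is a family of disjoint connected sets of one of the following two kinds.
\begin{enumerate}
\item A \emph{clique obstruction} consists of $t\in\{1,2,3\}$ pairwise adjacent sets $B_1,\ldots,B_t$ with $|L(B_1)\cup\cdots\cup L(B_t)|<t$.
\item A \emph{bowtie obstruction} consists of sets $B_0,\ldots,B_4$ such that $B_0,B_1,B_2$ are pairwise adjacent, $B_0,B_3,B_4$ are pairwise adjacent, and for some distinct colours $a,b,c$,
\[
L(B_1),L(B_2)\subseteq\{a,b\},\quad L(B_3),L(B_4)\subseteq\{a,c\},\quad L(B_0)\subseteq\{a,b,c\}.
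\]
\end{enumerate}
Contracting the sets of an obstruction gives a pair that is not colourable. For a bowtie, this is because one triangle forces the colour $c$ on $B_0$ and the other forces $b$. Our second theorem says that every flat pair that is not colourable contains one of these.

\begin{theorem}\label{list}
For all $k\ge4$, every flat pair with no obstruction is colourable.
\end{theorem}

We first prove the theorem for lists of a special form, to which the general case will be reduced. This needs a slight strengthening of the five colour theorem.

\begin{lemma}\label{five}
Let $T$ be a triangle in a planar graph $G$. Then $G$ has a colouring with colours $1,\ldots,5$ in which no vertex in $T$ or adjacent to $T$ has colour $5$.
\end{lemma}

\noindent{\bf Proof:} We use induction on the number of vertices. We may assume $G\ne T$ and, by adding edges, that $G$ is a triangulation. Let $N$ be the set of vertices outside $T$ with a neighbour in $T$, and let $m$ be the number of edges between $T$ and $N$. Some vertex of $N$ forms a face with an edge of $T$, so $|N|<m$. For $v\notin V(T)$, let $s(v)$ be the number of colours permitted at $v$, which is $4$ if $v\in N$ and $5$ otherwise. The degrees of the vertices of $T$ sum to $6+m$. If $d(v)>s(v)$ for every $v\notin V(T)$, then Euler's formula gives the contradiction
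\[
12=\sum_{v\in V(G)}(6-d(v))\le(12-m)+|N|<12.
\]
So there is a vertex $v\notin V(T)$ with $d(v)\le s(v)$.

If $d(v)<s(v)$, colour $G-v$ by induction. If $d(v)=s(v)$, then $v$ has two non-adjacent neighbours $x,y$, since $G$ does not contain $K_5$. Delete $v$ and identify $x$ with $y$. The resulting graph is planar, and $T$ is still a triangle because $x$ and $y$ are not both in $T$. Induction gives a colouring of $G-v$ with permitted colours in which $x$ and $y$ are coloured alike. In both cases fewer than $s(v)$ colours appear on the neighbours of $v$, so $v$ can be coloured.
\hfill$\Box$

\medskip
Given a pair $(H,L)$ and a colour $c$, let $X_c=\{v\in V(H)\mid c\notin L(v)\}$. For $k\ge5$, the next lemma is essentially the three-path case of Diwan's theorem~\cite{D}, with a different proof.

\begin{lemma}\label{sides}
Let $(H,L)$ be a pair, where $H$ is a $2$-connected plane graph with external cycle $D$ and all restricted vertices are on $D$. Let $Q_1,Q_2,Q_3$ be pairwise edge-disjoint subpaths of $D$, each of which is empty or has at least one edge. If there are distinct colours $a,b_1,b_2,b_3$ with $X_a=\emptyset$ and $X_{b_i}\subseteq V(Q_i)$ for each $i$, then $(H,L)$ is colourable.
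\end{lemma}

\noindent{\bf Proof:} By enlarging the paths, we may assume they cover $V(D)$. Draw a triangle $z_1z_2z_3$ in the external face and join $z_i$ to all vertices of $Q_i$. The resulting graph is planar. If $k=4$, colour it by the four colour theorem, and if $k\ge5$, colour it by Lemma~\ref{five} applied to $z_1z_2z_3$. In both cases the colours can be named so that $z_i$ has colour $b_i$, every vertex of $D$ has a colour in $\{a,b_1,b_2,b_3\}$, and all colours are in $K$. No vertex of $Q_i$ has colour $b_i$, so this is an $L$-colouring of $H$.
\hfill$\Box$

\medskip
Suppose Theorem~\ref{list} is false. A \emph{minimal counterexample} is a counterexample $(H,L)$ with as few vertices as possible and, subject to this, with $\sum_v|L(v)|$ as large as possible. Deleting vertices, contracting a connected set and enlarging lists all preserve flatness, and none of them creates an obstruction. Any of these operations that changes a minimal counterexample therefore gives a colourable pair. In particular $H$ is connected. Since $V(H)$ alone is not a clique obstruction, the set $U=L(H)$ is non-empty. We fix a colour $a\in U$.

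\begin{lemma}\label{basic}
A minimal counterexample has the following properties.
\begin{enumerate}
\item There are no two disjoint connected sets $B,B'$ with $L(B)=L(B')=\{a\}$.
\item $|X_c|>|U|$ for every colour $c\notin U$. In particular, $|X_c|\neq1$ for every colour $c$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} If such sets $B,B'$ exist, add to $B$ the internal vertices of a shortest path from $B$ to $B'$. This gives a clique obstruction with $t=2$.

Suppose $c\notin U$ and $|X_c|\le|U|$. Add $c$ to every list and colour the resulting pair. Some colour $c'\in U\cup\{c\}$ does not appear on $X_c$. If $c'\ne c$, interchange $c$ and $c'$ throughout. The result is an $L$-colouring of $H$, a contradiction.
\hfill$\Box$

\begin{lemma}\label{conn}
In a minimal counterexample, $H$ is $2$-connected.
\end{lemma}

\noindent{\bf Proof:} A single vertex can be coloured $a$. If $H$ has two vertices, one of them has a second colour in its list by Lemma~\ref{basic}, and again the pair is colourable. So $H$ has at least three vertices.

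Suppose $x$ is a cut vertex. Write $H=H_1\cup H_2$, where $H_1,H_2$ are connected, have at least two vertices each, and have only $x$ in common. Let $U_i=L(H_i)$, and let $E_i$ be the set of colours that $x$ receives in $L$-colourings of $H_i$. As $(H,L)$ is not colourable, $E_1\cap E_2=\emptyset$. Contracting $V(H_1)$ gives a colourable pair, so there is a colour $b\in U_1\cap E_2$. Likewise there is a colour $c\in U_2\cap E_1$.

Permuting the colours in $U_1$ takes $L$-colourings of $H_1$ to $L$-colourings of $H_1$. Since $b\in U_1\setminus E_1$, it follows that $U_1\cap E_1=\emptyset$. Likewise $U_2\cap E_2=\emptyset$. Thus $a\notin E_1\cup E_2$, and $a,b,c$ are distinct.

Define lists $L_1$ on $H_1$ by $L_1(x)=L(x)\setminus E_1$ and $L_1(v)=L(v)$ for $v\ne x$. The pair $(H_1,L_1)$ differs only in the list of $x$ from the flat pair obtained by contracting $V(H_2)$. In the latter pair $x$ is already restricted, because $b\notin U_2$. Hence $(H_1,L_1)$ is flat. It is not colourable, by the definition of $E_1$, so by minimality it has an obstruction.

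Every list of $L_1$ contains $\{a,b\}$. The obstruction can therefore only consist of three pairwise adjacent sets $A,B_1,B_2$ with $L_1(A)=L_1(B_1)=L_1(B_2)=\{a,b\}$. It is not an obstruction in $(H,L)$, so one of the sets, say $A$, contains $x$. Then
\[
L(B_1)=L(B_2)=\{a,b\},\qquad L(A)\subseteq\{a,b\}\cup E_1.
\]
By symmetry, $H_2$ contains disjoint, pairwise adjacent connected sets $A',B_3,B_4$ with $x\in A'$ and
\[
L(B_3)=L(B_4)=\{a,c\},\qquad L(A')\subseteq\{a,c\}\cup E_2.
\]
The set $B_0=A\cup A'$ is connected, and $L(B_0)\subseteq\{a,b,c\}$ because $E_1\cap E_2=\emptyset$. Thus $B_0,\ldots,B_4$ is a bowtie obstruction in $(H,L)$, a contradiction.
\hfill$\Box$

\medskip
We now embed $H$ with all restricted vertices on the external face, which is bounded by a cycle $D$. The counting step in the next lemma could be replaced by the theorem of Postle and Thomas~\cite{PT}, but the freedom to contract allows a short direct argument.

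\begin{lemma}\label{tight}
If $k\ge5$, then in a minimal counterexample at least three vertices of $D$ have lists of size two.
\end{lemma}

\noindent{\bf Proof:} Suppose $L(v)=\{a\}$ for some vertex $v$. As $H-v$ is connected, the first part of Lemma~\ref{basic} gives a colour $b\ne a$ in $L(H-v)$. Then $X_b=\{v\}$, contrary to the second part. So every list has at least two colours.

Suppose $H$ contains $K_4$. Then some triangle has vertices in its interior, and none of these is restricted. Delete them and colour the remaining pair. The triangle together with its interior is $5$-colourable, and the five colours can be named in $K$ so that the two colourings agree on the triangle. This gives an $L$-colouring of $H$. So $H$ does not contain $K_4$.

We claim that $d(v)>|L(v)|$ whenever $|L(v)|\ge3$. If $d(v)<|L(v)|$, an $L$-colouring of $H-v$ extends to $v$. If $d(v)=|L(v)|\ge3$, then $v$ has non-adjacent neighbours $x,y$. A colouring of the pair obtained by contracting $\{x,v,y\}$ gives an $L$-colouring of $H-v$ in which $x$ and $y$ are coloured alike, and this also extends to $v$. The claim follows.

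Let $n=|V(H)|$ and $l=|V(D)|$, and let $r$ be the number of vertices with lists of size two. These $r$ vertices lie on $D$ and have degree at least $2$. The other vertices of $D$ have degree at least $4$, and the vertices not on $D$ have degree at least $k+1\ge6$. By Euler's formula $H$ has at most $3n-3-l$ edges. Hence
\[
6(n-l)+4l-2r\le 6n-6-2l,
\]
which gives $r\ge3$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{list}:} Consider a minimal counterexample, embedded as above. Any three disjoint non-empty subpaths $R_1,R_2,R_3$ of $D$ can be lengthened to three disjoint, pairwise adjacent paths. Since there is no clique obstruction,
\begin{equation}\label{three}
|L(R_1)\cup L(R_2)\cup L(R_3)|\ge3.
\end{equation}
We show in each case that Lemma~\ref{sides} applies, which is a contradiction.

\medskip
\noindent{\bf Case 1.} Suppose $k\ge5$. By Lemma~\ref{tight}, there are distinct vertices $u_1,u_2,u_3$ on $D$ with $L(u_i)=\{a,b_i\}$ and $b_i\ne a$. For $\{i,j,m\}=\{1,2,3\}$, let $Q_i$ be the subpath of $D$ from $u_j$ to $u_m$ that avoids $u_i$. If $b_j\ne b_m$, then $L(Q_i)=\{a\}$. By Lemma~\ref{basic}, the lists on the path $D-V(Q_i)$ then have a common colour other than $a$. This path contains $u_i$, so the colour is $b_i$. Therefore
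\begin{equation}\label{opp}
b_j\ne b_m\quad\text{implies}\quad X_{b_i}\subseteq V(Q_i).
\end{equation}
By (\ref{three}), the colours $b_1,b_2,b_3$ are not all equal. If two are equal, say $b_1=b_2\ne b_3$, then (\ref{opp}) gives $X_{b_1}\subseteq V(Q_1)\cap V(Q_2)=\{u_3\}$. As $u_3\in X_{b_1}$, this contradicts Lemma~\ref{basic}. So the three colours are distinct, and by (\ref{opp}) Lemma~\ref{sides} applies.

\medskip
\noindent{\bf Case 2.} Suppose $k=4$, and write $K=\{a,b_1,b_2,b_3\}$ and $X_i=X_{b_i}$. If at most one $X_i$ is non-empty, Lemma~\ref{sides} applies with one spanning path of $D$ and two empty paths.

\medskip
\noindent{\bf Case 2.1} Suppose exactly two of the sets are non-empty, say $X_1$ and $X_2$. Then $|U|=2$, and $|X_1|,|X_2|\ge3$ by Lemma~\ref{basic}. By (\ref{three}), $D$ does not contain three disjoint paths that each meet both $X_1$ and $X_2$, where a path may be a single vertex. By Menger's theorem, there are distinct vertices $x,y$ of $D$ such that no component of $D-\{x,y\}$ meets both sets. Each of the sets has a vertex outside $\{x,y\}$. Hence $D-\{x,y\}$ has two components, one containing $X_1\setminus\{x,y\}$ and the other containing $X_2\setminus\{x,y\}$. Lemma~\ref{sides} applies with $Q_1,Q_2$ the two subpaths of $D$ between $x$ and $y$, and $Q_3$ empty.

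\medskip
\noindent{\bf Case 2.2} Suppose all three sets are non-empty. Call a subpath of $D$ \emph{full} if it meets all of them. By Lemma~\ref{basic}, each $X_i$ has at least two vertices and no two full paths are disjoint. Let $I$ be a shortest full path, with ends $x$ and $y$. If $x=y$ then $D-x$ is also full, so $x\ne y$. By the choice of $I$, we may number the sets so that $X_1\cap V(I)=\{x\}$ and $X_2\cap V(I)=\{y\}$. The path $D-V(I)$ meets $X_1$ and $X_2$ and is not full, so $X_3\subseteq V(I)$.

Let $J$ be the other subpath of $D$ between $x$ and $y$, directed from $y$ to $x$. It contains $X_1\cup X_2$. Let $w$ be the last vertex of $J$ in $X_2$. Then $w\ne y$ since $|X_2|\ge2$, and $w\ne x$ since $x\notin X_2$. Suppose some $p\in X_1$ comes strictly before $w$ on $J$. Delete from $D$ the edge of $J$ entering $w$, and an edge of $I$ lying between two vertices of $X_3$. This leaves two disjoint paths that both meet $X_3$. One contains $y$ and $p$, and the other contains $w$ and $x$. Both are full, a contradiction. Thus $X_2$ lies on the part of $J$ from $y$ to $w$, and $X_1$ lies on the part from $w$ to $x$. Lemma~\ref{sides} applies with these two paths and $I$.
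\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{main}:} If some face has a bad boundary walk, then $f$ is not safe by Lemma~\ref{bad}. Conversely, suppose $P$ is an induced subgraph of a planar graph $G$ to which $f$ does not extend. Let $H=G-V(P)$, and let $L(v)$ be the set of colours that do not appear on the neighbours of $v$ in $P$. The pair $(H,L)$ is not colourable. Contracting the connected graph $P$ to a vertex shows that the pair is flat. By Theorem~\ref{list}, it has an obstruction. In $G$, contract each set of the obstruction and delete the other vertices of $H$. The resulting graph is planar and contains $P$, and the vertex obtained from a set $B$ has neighbours in $P$ of all colours outside $L(B)$. For a clique obstruction, this is condition 2 of Lemma~\ref{bad}.

For a bowtie obstruction, let $y_i$ be the vertex obtained from $B_i$. Delete the edges from $y_0$ to $P$, so that its neighbours are exactly $y_1,\ldots,y_4$, and embed the graph. Whatever the cyclic order of the four edges at $y_0$, they can be divided into two pairs of consecutive edges, each pair having one edge to $\{y_1,y_2\}$ and one to $\{y_3,y_4\}$. Split $y_0$ into two adjacent vertices, each keeping one pair, and then contract these four edges. Both operations preserve planarity. We are left with $P$ and two adjacent vertices, each having neighbours in $P$ of all colours outside $\{a,b\}\cap\{a,c\}=\{a\}$. This is condition 2 of Lemma~\ref{bad} with $t=2$.

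In both cases, some embedding of $P$ has a face with a bad boundary walk.
\hfill$\Box$

\medskip
For a cycle, only one value of $t$ has to be examined.

\begin{cor}\label{cycle}
Let $f$ be a $k$-colouring of a cycle, $k\ge4$, in which exactly $u$ colours are unused. Then $f$ fails to be safe if and only if $u\le2$ and the cycle can be cut into $u+1$ pieces, each containing every colour that is used.
\end{cor}

\noindent{\bf Proof:} Such a cutting shows that $f$ is bad. Conversely, if $f$ is not safe, then by Theorem~\ref{main} there are $t\le3$ pieces with $k-t+1$ common colours, and so $t\ge u+1$. There is nothing more to prove if $u=0$ or $t=u+1$. This leaves $u=1$ and $t=3$, where all but possibly one of the used colours appear on all three pieces. Choose a vertex $x$ with the remaining colour, say on the first piece, and let $y$ be the common end of the second and third pieces. Cutting the cycle at $x$ and $y$ gives two pieces containing every used colour.
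\hfill$\Box$

\medskip
The following consequence of the conjecture was singled out and left open in~\cite{D}.

\begin{cor}
Let $k\ge5$. If a $k$-colouring of a cycle of length at most $3k-10$ leaves at least two colours unused, then it is safe. This is false for length $3k-9$.
\end{cor}

\noindent{\bf Proof:} If such a colouring is not safe, then by Corollary~\ref{cycle} the cycle can be cut into three pieces with $k-2$ colours each. Every piece has at least $k-3$ edges, so the length is at least $3k-9$. For sharpness, cut a cycle of length $3k-9$ into three pieces with $k-3$ edges each. Give the three cutting vertices distinct colours from a set of $k-2$ colours, and complete each piece so that it has each of these $k-2$ colours once. This colouring is bad.
\hfill$\Box$

\section{Remarks}

The bowtie cannot be left out of Theorem~\ref{list}, although it does not appear in Theorem~\ref{main}. Take two triangles whose common vertex has list $\{a,b,c\}$, and give the other vertices the list $\{a,b\}$ in one triangle and $\{a,c\}$ in the other. This flat pair is not colourable and has no clique obstruction. Also, in Theorem~\ref{main} it is not enough to test the induced cycles of $P$, even when $P$ is $2$-connected. A triangulated polygon with $k$ vertices of distinct colours has only triangles as induced cycles, but its external face is bad.

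The assumption that $P$ is connected is needed. Let $P$ consist of $2(k-3)$ isolated vertices, two for each of $k-3$ colours. Any three new vertices can be coloured with the unused colours. However, add a clique $w_1w_2w_3w_4$, and for each used colour join one of its vertices to $w_1,w_2$ and the other to $w_3,w_4$. The graph is planar and the colouring does not extend.

We do not know whether, for a disconnected graph $P$, every colouring that is not safe can be defeated by adding a clique with at most four vertices. This is true when there is a set $A$ of three unused colours. Indeed, suppose the colouring does not extend to $G$, define $(H,L)$ as in the proof of Theorem~\ref{main}, and let $S$ be the set of vertices with list exactly $A$. If some $4$-colouring of $H$ had a class, possibly empty, that avoids $S$, we could give its vertices colours outside $A$ from their lists and use $A$ on the other three classes. So, by the four colour theorem, $H$ is $4$-chromatic and $S$ receives all four colours in every $4$-colouring. Martinsson and Steiner~\cite{MS} proved that under these conditions $H$ has four disjoint, pairwise adjacent connected sets that all meet $S$. Contracting them gives the required clique.

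\end{document}
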